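# Sharp bounds for nonclairvoyant scheduling with speed-up curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the online allocation of a divisible processing resource to jobs whose ability to use it is unknown and changes as they progress. For total flow time at speed $1+\varepsilon$, the best competitive ratio has been known only to lie between the lower bound $\Omega(1/\varepsilon)$ of Edmonds and the upper bound $O(1/\varepsilon^2)$ of Edmonds and Pruhs. We close this gap and identify the leading constant: the optimal deterministic ratio is $2/\varepsilon^2+O(1/\varepsilon)$. It is attained by Latest Arrival Processor Sharing, and also by a *harmonic sharing* policy which is $s/(s-1-\ln s)$-competitive for weighted flow time at every speed $s>1$. No randomized policy improves on $16/(9\varepsilon^2)-O(1/\varepsilon)$. The lower bounds come from a time-varying charge for the resource, under which the problem decomposes by job.

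*Key words:* competitive analysis, flow time, Lagrangian relaxation, nonclairvoyant scheduling, resource augmentation, speed-up curves.

## 1. Introduction

A scheduler is *nonclairvoyant* if it learns the size of a job only when the job ends. Motwani, Phillips and Torng [12] showed that no such scheduler has a bounded competitive ratio for total flow time, even on one machine. Kalyanasundaram and Pruhs [9] showed that a little extra speed removes the difficulty: at speed $1+\varepsilon$, serving the job of least attained service is $O(1/\varepsilon)$-competitive.

On a multiprocessor, the scheduler is also ignorant of how many processors a job can use. In the model of Edmonds, Chinn, Brecht and Deng [6], each job passes through hidden phases, and each phase has a *speed-up curve* which converts resource into progress. For jobs arriving over time, Edmonds [5] proved that equal sharing is $2s/(s-2)$-competitive at speed $s>2$. He also proved a lower bound of $\Omega(1/\varepsilon)$ at speed $1+\varepsilon$. Edmonds and Pruhs [7] then introduced *Latest Arrival Processor Sharing* (LAPS), which divides the resource among a fixed fraction of the most recent arrivals. They proved it $O(1/\varepsilon^2)$-competitive at speed $1+\varepsilon$. LAPS and its relatives have since been used for broadcast scheduling [3], speed scaling [4], heterogeneous processors [8] and packing constraints [13].

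These results leave open whether the second factor of $1/\varepsilon$ is a defect of LAPS or a real cost of hidden parallelizability. We know of no improvement to the order of either bound. We show that the cost is real, even for randomized policies, and we determine the deterministic ratio up to a factor $1+O(\varepsilon)$.

Section 2 describes the model and states the result. In Section 3 we analyze policies which share the resource by order of arrival. We use the potential function of [7], which multiplies the rank of a job by its lag, together with an accounting of progress that loses no constant factor. This yields the harmonic sharing policy and a sharp bound for LAPS. The same expression for LAPS is obtained for a single machine in [13].

Section 4 contains the lower bounds, which are the main contribution. We release jobs on many nested time scales and levy a charge for the resource which is higher at finer scales. Relaxing the capacity constraint by a charge is a standard device; see Whittle [15] and, for flow time, Anand, Garg and Kumar [1]. We also borrow the use of hidden sequential phases to waste resource from [5], geometrically separated job sizes from Leonardi and Raz [11], and random delays from Leighton, Maggs and Rao [10]. All the proofs are self-contained. Section 5 records what remains open.

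## 2. A model for nonclairvoyant resource allocation

One unit of a divisible resource is shared among finitely many jobs. Job $j$ has a *release time* $r_j$, a *weight* $w_j>0$ and a finite sequence of *phases*. Each phase has a positive amount of work and a *speed-up curve* $\Gamma:[0,1]\to\mathbb R^+$. We assume that $\Gamma$ is nondecreasing and that $\Gamma(\theta)/\theta$ is positive and nonincreasing on $(0,1]$. A phase is *parallel* if $\Gamma(\theta)=\theta$, and *sequential* if $\Gamma\equiv1$.

A job is *alive* from $r_j$ until its completion time $C_j$. A schedule gives measurable shares $\theta_j(t)\ge0$ to the alive jobs, with $\sum_j\theta_j(t)\le1$. At *speed* $s$, job $j$ works through its current phase at rate $s\Gamma(\theta_j(t))$. Its *flow time* is $F_j=C_j-r_j$, and the cost of the schedule is $\sum_jw_jF_j$. We write $\mathrm{OPT}$ for the infimum of the cost over all schedules of speed 1.

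**Definition 1.** A policy is *nonclairvoyant* if its shares at each time depend only on the releases, weights and completions seen so far, and on its own random choices. It is *$c$-competitive at speed $s$* if, on every instance, its expected cost at speed $s$ is at most $c\cdot\mathrm{OPT}$.

An additive constant in this definition would change nothing, since instances can be rescaled in time. Let $R_{\rm det}(s)$ and $R_{\rm rand}(s)$ be the infima of the ratios achieved by deterministic and by randomized nonclairvoyant policies when all weights equal 1.

**Theorem 1.** *As $\varepsilon\downarrow0$,*
$$
R_{\rm det}(1+\varepsilon)=\frac{2}{\varepsilon^2}+O\Big(\frac1\varepsilon\Big),
\qquad
R_{\rm rand}(1+\varepsilon)\ge\frac{16}{9\varepsilon^2}-O\Big(\frac1\varepsilon\Big).
$$
*The upper bound holds for arbitrary weights. The lower bounds use only parallel and sequential phases.*

Theorem 1 is the combination of Theorems 4, 9 and 10 below.

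## 3. Sharing the resource by order of arrival

Number the jobs in order of release. At time $t$, let $W$ be the total weight of the alive jobs, and let $W_j$ be the total weight of the alive jobs with number at most $j$. The policies in this section have shares which are constant between successive releases and completions, and which sum to 1 whenever a job is alive. Such a policy completes every job.

### 3.1. Comparison with a reference schedule

Fix a reference schedule of speed 1, with shares $\theta_j^*$ and finite completion times $C_j^*$. Let $X_j(t)$ and $X_j^*(t)$ be the work done on job $j$ by the policy and by the reference schedule. For $r_j\le t<C_j$, put
$$
\tau_j(t)=\max\{\tau\in[r_j,C_j^*]:X_j^*(\tau)\le X_j(t)\},\qquad
m_j(t)=\min\{t,\tau_j(t)\},
$$
and
$$
B_j(t)=\int_{r_j}^{m_j(t)}\theta_j^*(\tau)\,d\tau .
$$
Both $m_j$ and $B_j$ are nondecreasing. Since $m_j$ takes its values in $[r_j,C_j^*]$,
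$$
\int_{r_j}^{C_j}m_j'(t)\,dt\le C_j^*-r_j. \tag{1}
$$

**Lemma 2.** *At speed $s>1$, for almost every $t$ with $\theta_j(t)>0$,*
$$
s\,m_j'(t)+B_j'(t)/\theta_j(t)\ge s. \tag{2}
$$

*Proof.* We have $m_j(t)\le t$ throughout. Hence $m_j'(t)=1$ at almost every $t$ where $m_j(t)=t$, and (2) holds there.

Suppose instead that $m_j(t)=\tau_j(t)<t$. Call a reference time *good* if the job is then in the interior of a phase, $X_j^*$ has derivative $\Gamma(\theta_j^*)>0$, and the integral of $\theta_j^*$ has derivative $\theta_j^*$. The function $X_j^*$ is Lipschitz, so it maps the other times to a null set. Also, $X_j$ is piecewise linear, with positive slope where $\theta_j>0$. Since $X_j^*(\tau_j(t))=X_j(t)$, the time $\tau_j(t)$ is good for almost every $t$ under consideration.

At such a $t$, write $\theta=\theta_j(t)$ and $\theta^*=\theta_j^*(\tau_j(t))$. Differentiation gives
$$
m_j'=s\,\Gamma(\theta)/\Gamma(\theta^*),\qquad B_j'=\theta^*m_j'. \tag{3}
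$$
If $\theta^*\le\theta$, then $m_j'\ge1$ because $\Gamma$ is nondecreasing. If $\theta^*>\theta$, then $B_j'\ge s\theta$ because $\Gamma(\theta)/\theta$ is nonincreasing. In either case (2) holds. ∎

**Proposition 3.** *Suppose that there are constants $\lambda>0$ and $\mu>1/s$ such that, at all times,*
$$
\sum_{j\ \mathrm{alive}}\min\{W_j\theta_j,\lambda w_j\}\ge\mu W. \tag{4}
$$
*Then the policy is $s\lambda/(s\mu-1)$-competitive at speed $s$.*

*Proof.* Consider the nonnegative function
$$
\Phi(t)=\sum_{j\ \mathrm{alive}}W_j(t)\int_{m_j(t)}^t\theta_j^*(\tau)\,d\tau .
$$
It is initially zero. A release leaves it unchanged, and a completion cannot increase it. Between these events the $W_j$ are constant, and $\sum_jW_j\theta_j^*\le W$. Each $B_j$ increases by at least the integral of its derivative. Consequently
$$
\int\sum_jW_jB_j'\,dt\le\int W\,dt. \tag{5}
$$
By (2) and (4), for almost every $t$,
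$$
\sum_j\big(W_jB_j'+s\lambda w_jm_j'\big)\ge s\sum_j\min\{W_j\theta_j,\lambda w_j\}\ge s\mu W .
$$
Integrating, and using (1) and (5), we obtain
$$
(s\mu-1)\int W\,dt\le s\lambda\sum_jw_j(C_j^*-r_j).
$$
The cost of the policy is $\int W\,dt$, and the reference schedule was arbitrary. ∎

### 3.2. Harmonic sharing and LAPS are competitive

Condition (4) gives a job no credit for a share above $\lambda w_j/W_j$, and it values resource most at the latest arrivals. This suggests filling the jobs to about that level, latest first, until the resource runs out.

**Definition 2 (Harmonic sharing).** With parameter $s>1$, give each alive job the share
$$
\theta_j=\frac1{\ln s}\int_{I_j}\frac{du}{u},\qquad I_j=(W_j-w_j,\,W_j]\cap(W/s,\,W].
$$

These shares sum to 1. For unit weights and $n$ alive jobs, recall that LAPS with parameter $\beta$ shares the resource equally among the $\lceil\beta n\rceil$ latest arrivals.

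**Theorem 4.** *Let $s>1$.*

(i) *Harmonic sharing is $s/(s-1-\ln s)$-competitive at speed $s$, for arbitrary weights.*

(ii) *For unit weights, LAPS with $\beta=1-1/s$ is $2s^2/(s-1)^2$-competitive at speed $s$.*

*At $s=1+\varepsilon$, both bounds are $2/\varepsilon^2+O(1/\varepsilon)$.*

*Proof.* For (i), take $\lambda=1/\ln s$. Both $W_j\theta_j$ and $\lambda w_j$ are at least $|I_j|/\ln s$, and $\sum_j|I_j|=(1-1/s)W$. So (4) holds with $\mu=(1-1/s)/\ln s$.

For (ii), take $\lambda=1/\beta$. Then $W_j\theta_j\le\lambda$ for every $j$, and
$$
\sum_jW_j\theta_j=n-\tfrac12(\lceil\beta n\rceil-1)\ge(1-\beta/2)n .
$$
So (4) holds with $\mu=1-\beta/2$. In both cases Proposition 3 gives the stated ratio. ∎

**Remark.** Strictly diminishing returns can replace extra speed. Suppose that $\Gamma(\theta)/\theta^\alpha$ is nonincreasing in every phase, where $0<\alpha<1$. Run harmonic sharing at speed 1 with parameter $s=\alpha^{-\alpha}(1-\alpha)^{-(1-\alpha)}$.

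The factor $s$ then disappears from (3). If $\theta^*\le\theta$, we still have $m_j'\ge1$. If $c=\theta^*/\theta>1$, the left side of (2) is at least $c^{-\alpha}(1+c)$, which is at least $s$ by the weighted arithmetic–geometric mean inequality. Thus (2), and with it the ratio $s/(s-1-\ln s)$, remains valid. As $\alpha\uparrow1$, this ratio is asymptotic to $2/\{(1-\alpha)\ln(1-\alpha)\}^2$. The bound for equal sharing in [5] is exponential in $1/(1-\alpha)$.

## 4. Lower bounds from a charge for the resource

Throughout this section all weights are 1, $0<\varepsilon\le1/10$ and $s=1+\varepsilon$. Constants implied by $O(\cdot)$ are absolute. We call $y_j(t)=s\theta_j(t)$ the *service rate* of job $j$, so that
$$
\sum_jy_j(t)\le s. \tag{6}
$$
A parallel phase advances at rate $y_j$. Service given during a sequential phase is wasted.

Informally, the construction presents the scheduler with a dilemma. If it serves a job intensively, it wastes service on sequential phases. If it spreads the service out, it must use times at which smaller jobs are arriving. The charge puts these two losses on a common scale.

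### 4.1. A nested pattern of releases

Put
$$
\xi=\varepsilon^2,\qquad k=\lceil\varepsilon^{-4}\rceil,\qquad f=1/k,\qquad L=k^2 .
$$
Let $M$ and $Q$ be large integers, to be fixed in Lemma 5, with $Q$ a multiple of $(k-1)^L$. Put $b=2kM$.

The interval $[0,1)$ is the only *block* of level 0. For $0\le d<L$, a block of level $d$ has length $T_d$. It consists of a *head* of length $\Delta_d=fT_d$, followed by $b$ blocks of level $d+1$, each of length $T_{d+1}=(1-f)T_d/b$. Blocks of level $L$ are not subdivided. The heads are disjoint, and those of level $d$ have total length $f(1-f)^d$.

Write $\pi_d=(1-f)^{-d}$. The *charge* $\pi(t)$ equals $\pi_d$ on heads of level $d$, equals $\pi_L$ on blocks of level $L$, and is zero for $t\ge1$. Thus
$$
\int\pi(t)\,dt=Lf+1=k+1. \tag{7}
$$

At the start of each head of level $d$ we release a group of $Q_d=Q\pi_d$ jobs. We say that these jobs have level $d$, and that they belong to that head and its block. Each job consists of $M$ consecutive *cells*, where a cell is a finite sequence of parallel and sequential phases. Define
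$$
\sigma_d=\frac{\Delta_d}{(1+\xi)M},\qquad
a_d=\frac{\sigma_d}{(1+\xi)Q_d},\qquad
\delta_d=\frac{\sigma_d}{s},\qquad
x_d=Ma_d .
$$
These choices give
$$
M\delta_d\le\Delta_d\le2M\delta_d,\qquad T_{d+1}\le\delta_d,\qquad T_d\ge\varepsilon^{-4}M\delta_d . \tag{8}
$$
A cell of level $d$ is *admissible* if its sequential work is at most $\sigma_d$ and its parallel work is at most $(1+\xi)a_d=\sigma_d/Q_d$.

**Lemma 5.** *There are $M$ and $Q$, depending only on $\varepsilon$, such that $\mathrm{OPT}\le Qk$ whenever all cells are admissible.*

*Proof.* We show that each group can be completed within its head at speed 1. Write $q=Q_d$ and $\sigma=\sigma_d$, and take $M=h^2$ for an integer $h$.

Give each job a *plan* which uses the share $q^{-1/2}$ in parallel phases and the share zero in sequential phases. A cell then takes time at most $\ell=\sigma(1+q^{-1/2})$. Insert pauses so that each cell takes exactly $\ell$. Delay the $q$ plans by independent times, uniform on $[0,h\ell]$, and let $D(t)$ be the total share that they request at time $t$ after the release.

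An interval of length $h\ell$ meets at most $h+1$ cells of a plan, and each cell uses at most $\sigma/q$ units of resource. Hence
$$
\mathbb E D(t)\le1+1/h,\qquad \operatorname{Var}D(t)\le q^{-1/2}\,\mathbb E D(t)\le2q^{-1/2}.
$$
Whenever $D(t)>1$, divide all shares by $D(t)$ and stretch time by the same factor. The resulting plans respect the capacity. They end by time $\int_0^{(M+h)\ell}\max\{1,D(t)\}\,dt$, whose expectation is at most
$$
M\sigma\,(1+1/h)\,(1+q^{-1/2})\,\big(1+1/h+\sqrt2\,q^{-1/4}\big).
$$
For large $h$ and $Q$ this is at most $(1+\xi)M\sigma=\Delta_d$. Fix delays for which the plans end by time $\Delta_d$.

A real sequential phase does not pause or slow down, so a job may run ahead of its plan. This does no harm: by induction over its phases, a job given the planned shares ends each phase no later than planned.

Every job of level $d$ therefore has flow time at most $\Delta_d$, and
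$$
\mathrm{OPT}\le\sum_{d<L}Q_d\,f(1-f)^d=QLf=Qk. \qquad ∎
$$

### 4.2. The problem decomposes by job

Call a level $d$ *inner* if $d\le L-k$. On a block of level $d$, define the *relative surcharge*
$$
u(t)=\pi(t)/\pi_d-1\ge0 .
$$
The next lemma says that low surcharges are rare once the head has passed.

**Lemma 6.** *Let $I$ be an interval in a block of inner level $d$, and let $H$ be the length of its intersection with the head of that block. For $0\le\gamma\le1$ and $i\in\{1,2\}$,*
$$
\int_I(\gamma-u(t))_+^i\,dt\le\gamma^iH+\frac{\gamma^{i+1}}{i+1}\,\big(|I|+2\delta_d\big).
$$

*Proof.* Consider a block of level $d+1$. For $r\ge1$, heads of level $d+r$ occupy a fraction at most $f$ of it, and on these heads $u=(1-f)^{-r}-1\ge rf$. On blocks of level $L$ we have $u\ge kf=1$. The mean of $(\gamma-u)_+^i$ over the block of level $d+1$ is thus at most
$$
\sum_{r\ge1}f(\gamma-rf)_+^i\le\frac{\gamma^{i+1}}{i+1}.
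$$
The blocks of level $d+1$ which meet $I$ have total length at most $|I|+2T_{d+1}$, and $T_{d+1}\le\delta_d$ by (8). ∎

We now multiply the capacity constraint (6) by the charge. A lower bound on what each job pays then becomes a lower bound on total flow time.

**Proposition 7.** *Let $1/4\le\kappa\le1$. Suppose that every job $j$ of inner level $d$ satisfies*
$$
\mathbb E\int\pi y_j\,dt\ \ge\ \pi_dx_d\Big(1+\frac{3\varepsilon}2-4\varepsilon^2-\kappa\varepsilon^3\,\frac{\mathbb E F_j}{M\delta_d}\Big). \tag{9}
$$
*Then*
$$
\mathbb E\sum_jF_j\ge\Big(\frac1{2\kappa\varepsilon^2}-O\Big(\frac1\varepsilon\Big)\Big)Qk .
$$

*Proof.* For a job of level $d$,
$$
\pi_dx_d=\frac{\Delta_d}{(1+\xi)^2Q},\qquad \frac{\pi_dx_d}{M\delta_d}\le\frac sQ .
$$
The sum of $\pi_dx_d$ over all jobs of one level is therefore $f/(1+\xi)^2$. Its sum over the inner levels is at least $(k-1)/(1+\xi)^2$. Summing (9) over these jobs, and using (6) and (7), gives
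$$
s(k+1)\ge\frac{k-1}{(1+\xi)^2}\Big(1+\frac{3\varepsilon}2-4\varepsilon^2\Big)-\frac{\kappa\varepsilon^3s}{Q}\,\mathbb E\sum_jF_j .
$$
Since $1/k\le\varepsilon^4$ and $\xi=\varepsilon^2$, this rearranges to
$$
\frac{\kappa\varepsilon^3s}{Qk}\,\mathbb E\sum_jF_j\ge\frac\varepsilon2-O(\varepsilon^2). \qquad ∎
$$

It remains to choose the cells so that (9) holds. When discussing a single job of level $d$, we drop the subscript $d$ from $a$, $\delta$, $\sigma$, $x$, $\Delta$ and $T$, and the subscript $j$ from $y$ and $F$.

### 4.3. Deterministic policies

Fix a deterministic nonclairvoyant policy. We first run it against an adversary who announces completions, and afterwards choose phases which account for those announcements.

For a job and a time interval $I$, put
$$
\rho(I)=\inf\Big\{\int_{I\setminus S}y\,dt:\ S\subseteq I\text{ measurable},\ |S|\le\delta\Big\}.
$$
This is the service which remains after the most heavily served set of measure $\delta$ is discarded. It is continuous and nondecreasing in the right endpoint of $I$. Moreover,
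$$
\int_I(1-p)\,y\,dt\ge\rho(I)\qquad\text{whenever }0\le p(t)\le1\text{ and }\int_Ip\,dt\le\delta . \tag{10}
$$
Indeed, $\int_Ipy\,dt$ is largest when $p$ is the indicator of a set on which $y$ is largest.

The first cell of a job begins at its release. A cell which begins at $t_0$ ends at the first time $t_1$ with $\rho([t_0,t_1])=a$, and the next cell begins at once. The adversary announces completion at the end of the $M$th cell. Each announcement depends only on past service, so the run is well defined.

**Lemma 8.** *There is an instance on which the policy produces exactly this run. Either the policy has infinite cost on it, or all its cells are admissible.*

*Proof.* Call a time $t$ *active* for a job if $\int_{t-\eta}^ty>0$ for every $\eta>0$. Consider a cell which ends, and which occupies $I=[t_0,t_1]$. The time $t_1$ is active, by its minimality.

Since $y$ is bounded, there is a finite union $S$ of disjoint closed intervals in the interior of $I$ such that
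$$
|S|\le\delta,\qquad \int_{I\setminus S}y\,dt<(1+\xi)a .
$$
Discard any of these intervals on which $y$ vanishes almost everywhere. Move the left endpoint of each remaining interval rightward to an active time. This can be done while giving up arbitrarily little service, since the first time at which the service accumulated in the interval reaches a small positive value is active. Both displayed inequalities are thus preserved.

Make each component of $S$ a sequential phase, with work $s$ times its length. Make each component of $I\setminus S$ a parallel phase, with work equal to the service received on it. Every parallel component has an active right endpoint. So, under the given service rates, each phase ends exactly at the right endpoint of its component. The sequential work is at most $s\delta=\sigma$, and the cell is admissible.

If a cell never ends, the total service received from its start is at most $a+s\delta$. In that case we end the job with a parallel phase having more work than this, and the job is never completed.

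By induction over the releases and completions, the policy sees the same history on this instance as in the run, and so it chooses the same shares. ∎

**Theorem 9.** $R_{\rm det}(1+\varepsilon)\ge2/\varepsilon^2-O(1/\varepsilon)$.

*Proof.* We may assume that the cost on the instance of Lemma 8 is finite. By Lemma 5 and Proposition 7, it suffices to prove (9) with $\kappa=1/4$ for each job of inner level $d$.

If $F>T$, then (8) gives $\varepsilon^3F/(4M\delta)\ge1/(4\varepsilon)>2$, and the right side of (9) is negative. Suppose therefore that the job is completed within its block.

Let one of its cells occupy the interval $I$, of which a length $H$ lies in the job's head. Put
$$
Y=\frac{\varepsilon^2(|I|+2\delta)}{2\delta},\qquad
Z=\frac{\varepsilon H}{\delta},\qquad
v=\Big(\frac32-\frac Y2-Z\Big)_+ ,
$$
and let $\gamma=\varepsilon v\le1$ and $p(t)=(\gamma-u(t))_+$. By Lemma 6,
$$
\int_Ip\,dt\le\delta\,(vZ+v^2Y).
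$$

We claim that $vZ+v^2Y\le1$. This is clear if $v=0$. Otherwise $Y=3-2v-2Z$ and $Z\le3/2$, and
$$
vZ+v^2Y=v^2(3-2v)+Zv(1-2v).
$$
If $v\ge1/2$, the first term is at most 1 and the second is nonpositive. If $v<1/2$, the sum is at most $1/2+3/16$. The claim follows, so (10) applies to $p$.

Next, $1+u\ge(1+\gamma)(1-p)$. This is immediate when $u\ge\gamma$. When $u<\gamma$, the right side equals $1+u-\gamma(\gamma-u)$. Since $\rho(I)=a$, we conclude from (10) that
$$
\int_I\pi y\,dt\ge\pi_d(1+\gamma)\,a\ge\pi_d\,a\Big(1+\frac{3\varepsilon}2-\frac{\varepsilon Y}2-\varepsilon Z\Big).
$$

Now sum over the $M$ cells. The lengths $|I|$ sum to $F$, and the lengths $H$ sum to at most $\Delta\le2M\delta$. Hence
$$
\int\pi y\,dt\ge\pi_d\,x\Big(1+\frac{3\varepsilon}2-\frac{\varepsilon^3F}{4M\delta}-\frac{\varepsilon^3}2-2\varepsilon^2\Big),
$$
which implies (9) with $\kappa=1/4$. ∎

### 4.4. Randomized policies

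Against a randomized policy the instance must be fixed in advance, so we place the sequential phases at random. Let $J$ be a large integer. Each cell of level $d$ now consists of $J$ *pieces*.

A piece has parallel work $a'=a/J$, interrupted at a uniformly distributed point by one sequential phase. The work in that phase is exponentially distributed with mean $s\eta$, where
$$
\eta=\frac{\delta}{(1+\xi)J}.
$$
At speed $s$ the phase therefore lasts an exponential time of mean $\eta$. All these random variables are independent.

The sequential work in a cell has mean $\sigma/(1+\xi)$. By the law of large numbers, all cells are admissible with probability tending to 1 as $J\to\infty$. In any event, the jobs can be run one at a time after time 1. This bounds $\mathrm{OPT}$ by a random variable whose second moment is bounded in $J$. Lemma 5 and the Cauchy–Schwarz inequality now give
$$
\mathbb E\,\mathrm{OPT}\le Qk+o(1),\qquad J\to\infty . \tag{11}
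$$

**Theorem 10.** $R_{\rm rand}(1+\varepsilon)\ge16/(9\varepsilon^2)-O(1/\varepsilon)$.

*Proof.* Following Yao [16], we condition on the random choices of the policy and average over the instance. By (11) and Proposition 7, it suffices to prove (9) with $\kappa=9/32+4\varepsilon$, for every deterministic policy of finite expected cost and all large $J$. The required size of $J$ will not depend on the policy. Fix a job of inner level $d$.

*Waste in one piece.* Fix a piece of the job. Condition on the earlier pieces and on the data of all other jobs. This determines the time $t_0$ at which the piece starts. By nonclairvoyance, it also determines the service rate $y(t)$ that the job receives for as long as it remains unfinished.

Let $t_1$ be the first time at which $\int_{t_0}^{t_1}y=a'$, and put $D=t_1-t_0$. Both are determined by the conditioning, and the piece cannot end before $t_1$.

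Let $V\le a'$ be the service wasted on the sequential phase of the piece before time $t_1$. To finish the piece, the job must receive at least $V$ further units of service after $t_1$.

The sequential phase starts at a time with law $\nu(dt)=y(t)\,dt/a'$ on $[t_0,t_1]$. Therefore, conditionally,
$$
\mathbb E V=\frac{a'}2\iint e^{-|t-t'|/\eta}\,\nu(dt)\,\nu(dt').
$$
The kernel here is positive definite. Let $\omega$ be Lebesgue measure on $[t_0,t_1]$ plus an atom of mass $\eta$ at each endpoint. Then $\omega$ has mass $D+2\eta$, and
$$
\int e^{-|t-t'|/\eta}\,\omega(dt')=2\eta,\qquad t_0\le t\le t_1 .
$$
Apply the Cauchy–Schwarz inequality for this kernel to $\nu$ and $\omega$. It shows that the double integral is at least $2\eta/(D+2\eta)$. Hence
$$
\mathbb E V\ge\frac{a'\eta}{D+2\eta}. \tag{12}
$$

*Payment for one piece.* Put $\gamma=3\varepsilon/2$. On the job's block, define
$$
\varphi(t)=\frac{a'}{4\eta}\,(\gamma-u(t))_+^2 .
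$$
After the block, set $\varphi=0$. Write $\varphi_0=\varphi(t_0)$. Write $u_0=u(t_0)$ if $t_0$ lies in the block, and $u_0=\gamma$ otherwise. Define
$$
G=\min\{(1+\gamma)a',\ (1+u_0)a'+\varphi_0D\}+V\ \le\ 3a' .
$$
With $g=(\gamma-u_0)_+$, the arithmetic–geometric mean inequality gives
$$
\varphi_0D+\frac{a'\eta}{D+2\eta}\ge2\sqrt{\varphi_0a'\eta}-2\eta\varphi_0=a'\Big(g-\frac{g^2}2\Big).
$$
The minimum in $G$ is determined by the conditioning, and $u_0+g\ge\gamma$. So (12) yields
$$
\mathbb E G\ge a'\big(1+\gamma-\gamma^2/2\big). \tag{13}
$$

Call the piece *regular* if it ends within the job's block and $\pi$ is constant on $[t_0,t_1)$. For a regular piece, the first $a'$ units of service are charged at $\pi_d(1+u_0)$, and the remaining units at no less than $\pi_d$. It follows that
$$
\int_{\text{piece}}\big(\pi y/\pi_d+\varphi\big)\,dt\ge G. \tag{14}
$$

*Payment for the job.* Let $K$ be the number of discontinuities of $\pi$. It does not depend on $J$. The intervals $(t_0,t_1)$ of different pieces are disjoint, so at most $K$ pieces are irregular when $F\le T$. In any case there are only $MJ$ pieces. Summing (14) over the regular pieces, and using $G\le3a'$ for the others, gives
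$$
\frac1{\pi_d}\int\pi y\,dt+\int_{r_j}^{C_j}\varphi\,dt\ \ge\ \sum_{\text{pieces}}G-3a'K-3x\,\mathbf 1\{F>T\}. \tag{15}
$$

For large $J$ we have $3a'K\le\varepsilon^2x$. By (8), $\mathbf 1\{F>T\}\le\varepsilon^4F/(M\delta)$. Finally, $a'/\eta=(1+\xi)x/(M\delta)$, so Lemma 6 with $i=2$ gives
$$
\int_{r_j}^{C_j}\varphi\,dt
\le\frac{(1+\xi)x}{4M\delta}\Big(\gamma^2\Delta+\frac{\gamma^3}3(F+2\delta)\Big)
\le x\Big(\frac{3\varepsilon^2}2+(1+\xi)\,\frac{9\varepsilon^3}{32}\,\frac F{M\delta}\Big).
$$
Take expectations in (15) and apply (13). The terms of order $\varepsilon^2$ total $(9/8+1+3/2)\varepsilon^2<4\varepsilon^2$. The coefficient of $\varepsilon^3\,\mathbb EF/(M\delta)$ is $(1+\xi)9/32+3\varepsilon\le9/32+4\varepsilon$. This is (9). ∎

**Remark.** In the instances of Theorem 10, the release times and the total parallel work of every job are fixed. The bound therefore holds even for a policy which is told all of these in advance. Ignorance of where the sequential phases lie, and of how long they last, is enough to force a ratio of order $1/\varepsilon^2$.

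## 5. Conclusions and proposals for further work

At speed $1+\varepsilon$, the optimal competitive ratio for nonclairvoyant scheduling with speed-up curves has order $1/\varepsilon^2$, with or without randomization. For deterministic policies the leading constant is 2, and both LAPS and harmonic sharing attain it.

Three questions are left open. First, we have placed the randomized constant only between $16/9$ and 2. Second, the bound $s/(s-1-\ln s)$ is shown to be sharp only as $s\downarrow1$, and we do not claim that it is exact at any fixed speed. Third, our instances contain a very large number of jobs, and it would be useful to know the best ratio as a joint function of $\varepsilon$ and the number of jobs. Corresponding questions can be asked for jobs given as directed acyclic graphs [2] and for sets of jobs with a common completion time [14].

## References

[1] Anand, S., Garg, N. and Kumar, A. (2012). Resource augmentation for weighted flow-time explained by dual fitting. *Proc. ACM–SIAM Symposium on Discrete Algorithms.*

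[2] Agrawal, K., Li, J., Lu, K. and Moseley, B. (2016). Scheduling parallel DAG jobs online to minimize average flow time. *Proc. ACM–SIAM Symposium on Discrete Algorithms.*

[3] Bansal, N., Krishnaswamy, R. and Nagarajan, V. (2014). Better scalable algorithms for broadcast scheduling. *ACM Trans. Algorithms* **11**.

[4] Chan, H.-L., Edmonds, J., Lam, T.-W., Lee, L.-K., Marchetti-Spaccamela, A. and Pruhs, K. (2009). Nonclairvoyant speed scaling for flow and energy. arXiv:0902.1260.

[5] Edmonds, J. (2000). Scheduling in the dark. *Theoret. Comput. Sci.* **235** 109–141.

[6] Edmonds, J., Chinn, D. D., Brecht, T. and Deng, X. (2003). Non-clairvoyant multiprocessor scheduling of jobs with changing execution characteristics. *J. Scheduling* **6** 231–250.

[7] Edmonds, J. and Pruhs, K. (2012). Scalably scheduling processes with arbitrary speedup curves. *ACM Trans. Algorithms* **8**, Article 28.

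[8] Im, S., Kulkarni, J., Munagala, K. and Pruhs, K. (2014). SelfishMigrate: A scalable algorithm for non-clairvoyantly scheduling heterogeneous processors. arXiv:1404.1943.

[9] Kalyanasundaram, B. and Pruhs, K. (2000). Speed is as powerful as clairvoyance. *J. ACM* **47** 617–643.

[10] Leighton, F. T., Maggs, B. M. and Rao, S. B. (1994). Packet routing and job-shop scheduling in O(congestion + dilation) steps. *Combinatorica* **14** 167–186.

[11] Leonardi, S. and Raz, D. (2007). Approximating total flow time on parallel machines. *J. Comput. System Sci.* **73** 875–891.

[12] Motwani, R., Phillips, S. and Torng, E. (1994). Nonclairvoyant scheduling. *Theoret. Comput. Sci.* **130** 17–47.

[13] *Nonclairvoyant polytope scheduling via monotone prices.* Preprint, arXiv:2612.44681.

[14] Robert, J. and Schabanel, N. (2007). Non-clairvoyant batch sets scheduling: Fairness is fair enough. *Proc. European Symposium on Algorithms.*

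[15] Whittle, P. (1988). Restless bandits: Activity allocation in a changing world. *J. Appl. Probab.* **25A** 287–298.

[16] Yao, A. C.-C. (1977). Probabilistic computations: Toward a unified measure of complexity. *Proc. IEEE Symposium on Foundations of Computer Science.*
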